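\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Equitable 3-coloring of planar graphs of girth eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring is equitable if any two color classes differ in size by at most one. Luo, Sereni, Stephens and Yu proved that planar graphs with minimum degree at least two and girth at least $14$ are equitably $3$-colorable, and asked for the best possible girth. We show that girth $9$ suffices for all sufficiently large graphs, and that so does girth $8$ if no two $3$-threads have the same endvertices. It follows that at girth $8$ there are only finitely many minimal exceptions, and that there is always a $3$-coloring whose class sizes differ by at most an absolute constant. At girth $6$ the difference can be forced to be linear in the number of vertices.
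\end{abstract}

\maketitle

\section{Introduction}

A proper $k$-coloring of a graph $G$ is \emph{equitable} if any two of its $k$ color classes differ in size by at most one. The \emph{equitable chromatic threshold} $\chi^*_{eq}(G)$ is the least $m$ such that $G$ has an equitable $k$-coloring for every $k\ge m$. Hajnal and Szemer\'edi \cite{HS} showed that $\chi^*_{eq}(G)\le\Delta(G)+1$. The analogue of Brooks' theorem, conjectured by Chen, Lih and Wu, was recently proved by Choi and Sieniawski \cite{CS}. See \cite{survey} for a survey.

For sparse graphs, the number of colors need not depend on the maximum degree. Bollob\'as and Guy \cite{BG} proved that a tree on $n\ge 3\Delta-8$ vertices is equitably $3$-colorable. Stars show that some restriction is needed, and Wu and Wang \cite{WW} chose to forbid leaves. They proved that $\chi^*_{eq}(G)\le3$ for planar graphs with minimum degree $\delta(G)\ge2$ and girth $g(G)\ge26$. This was improved as follows.

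\begin{theorem}[Luo, Sereni, Stephens and Yu \cite{LSSY}]\label{thm:old}
Let $G$ be planar with $\delta(G)\ge2$. Then $\chi^*_{eq}(G)\le4$ when $g(G)\ge10$, and $\chi^*_{eq}(G)\le3$ when $g(G)\ge14$.
\end{theorem}

The same authors asked for the best possible girth conditions. Their proof for three colors rests on the fact that girth $14$ forces fewer than $7/6$ edges per vertex. Kierstead, Kostochka and Xiang \cite{KKX} showed that a graph with minimum degree at least $2$ is equitably $3$-colorable whenever every vertex set $U$ spans at most $\frac76|U|+\frac13$ edges, and that this is sharp. So an argument based on density alone cannot go below girth $14$.

In this paper we determine the right girth for three colors to within one, apart from finitely many minimal exceptions. A \emph{$3$-thread} is a path with three interior vertices, all of degree $2$, whose endvertices have degree at least $3$. Our main results are the following.

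\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $G$ be a planar graph on at least $n_0$ vertices with $\delta(G)\ge2$ and $g(G)\ge8$. If no two $3$-threads of $G$ have the same endvertices, and in particular if $g(G)\ge9$, then $G$ is equitably $3$-colorable.
\end{theorem}

\begin{theorem}\label{thm:eight}
Let $G$ be a planar graph with $\delta(G)\ge2$ and $g(G)\ge8$.\\
(a) $G$ has a proper $3$-coloring whose class sizes differ by at most $n_0$.\\
(b) If $G$ is not equitably $3$-colorable, then by repeatedly deleting the interior of a $3$-thread we can reduce $G$ to a graph on fewer than $n_0$ vertices that has minimum degree at least $2$ and is not equitably $3$-colorable.
\end{theorem}

No bound on the maximum degree is assumed. Together with Theorem~\ref{thm:old}, Theorem~\ref{thm:main} gives $\chi^*_{eq}(G)\le3$ for all large planar graphs with $\delta(G)\ge2$ and $g(G)\ge10$.

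Both theorems fail for girth $6$. Take $t$ disjoint $7$-cycles and a new vertex $v$. On each cycle choose three pairwise nonadjacent vertices, and join each of them to $v$ by a new path of length $2$. The resulting graph is planar and has $10t+1$ vertices, minimum degree $2$, girth $6$ and no $3$-threads. In any proper $3$-coloring the class of $v$ has at most $3t+1$ vertices, so another class has at least $7t/2$ vertices.

Our results do not settle the question of \cite{LSSY} completely. The case of girth $7$ remains open. Also, we do not compute $n_0$, and we do not exclude exceptions on fewer than $n_0$ vertices.

\section{Preliminaries}

We write $e(G)$ for the number of edges of $G$, and $d(x)$ for the degree of $x$ in $G$. By Euler's formula, a planar graph $H$ of girth at least $8$ on $m\ge1$ vertices has $3e(H)\le4(m-1)$. If $H$ is connected and not bipartite, then it has a face of odd length, and so
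\begin{equation}\label{eq:euler}
3e(H)\le 4(m-2)-1.
\end{equation}

The proof does not use discharging, and its idea is as follows. We color a small set $Z$ whose removal leaves only small components. We then color $G-Z$ so that, for each vertex adjacent to $Z$, its neighbors outside $Z$ all have the same color. Such a vertex can always be recolored to agree with $Z$. Hence the colors can be permuted independently in the components, and random permutations balance everything except the neighbors of $Z$. These neighbors are biased against the colors used on $Z$. A good coloring of $Z$ reduces the bias to that caused by one vertex, and we cancel this by making further neighborhoods monochromatic. The remaining flexibility makes the class sizes exact.

Two ingredients are borrowed. We choose $Z$ by minimizing a potential, in the manner of Kostochka and Yancey \cite{KY}. The idea of enlarging a color class by means of far-apart vertices with monochromatic neighborhoods, found after deleting a small set, comes from Dvo\v r\'ak and Mnich \cite{DM}.

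In the rest of this section and in the next, $G$ is a planar graph of girth at least $8$. Let $Z\subseteq V(G)$. For a subgraph $K$ with no edge inside $Z$, put
\[
\nu(K)=|V(K)\setminus Z|\qquad\text{and}\qquad s(K)=3e(K)-4\nu(K).
\]

\begin{definition}
The set $Z$ is \emph{closed} if $s(K)\le\nu(K)/1000$ for every such $K$. An \emph{attachment} is a vertex outside $Z$ with a neighbor in $Z$.
\end{definition}

Every one-vertex set is closed, by Euler's formula. Moreover, every set $Y$ lies in a closed set of size at most $4001|Y|$. Indeed, choose $Z\supseteq Y$ minimizing $p(Z)=4.001|Z|-3e(G[Z])$. Then $Z$ is closed because $p(Z\cup V(K))\ge p(Z)$, and $|Z|/1000\le p(Z)\le p(Y)\le4.001|Y|$.

\begin{observation}\label{obs}
Let $Z$ be closed.\\
(a) Each attachment has exactly one neighbor in $Z$, called its \emph{root}, and no two attachments are adjacent.\\
(b) A tree in $G-Z$ has at least $6$ vertices if it contains three attachments, and at least $9$ if it contains four.\\
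(c) Two attachments with the same root are at distance at least $6$ in $G-Z$.
\end{observation}

\begin{proof}
A tree on $m$ vertices in $G-Z$, together with $j$ edges from it to $Z$, has $s=3j-m-3$. For $m<1000$ this integer is at most $0$, which gives (a) and (b). Part (c) follows from the girth.
\end{proof}

The \emph{ball} $B(z)$ of a vertex $z\notin Z$ is the set of vertices at distance at most $4000$ from $z$ in $G-Z$. We call $z$ \emph{clean} if at most two vertices of $Z$ have a neighbor in $B(z)$.

\begin{lemma}\label{lem:Z}
Every sequence of planar graphs $G$ of girth at least $8$ whose orders $n$ tend to infinity has a subsequence along which there are closed sets $Z$ with the following properties.\\
(a) The set $Z$ and the largest component of $G-Z$ have size $o(n)$.\\
(b) For every $\gamma>0$ there is $\gamma'>0$ such that, for large $n$, any set of at least $\gamma n$ vertices outside $Z$ contains at least $\gamma'n$ vertices with pairwise disjoint balls.\\
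(c) All but $o(n)$ vertices outside $Z$ are clean.
\end{lemma}

\begin{proof}
Given a linear order of $V(G)$, let $W(z)$ be the set of vertices $u$ that are the least vertex of some $z$--$u$ path of length at most $8000$. Planar graphs have bounded weak coloring numbers \cite{KYa}. That is, there is a constant $\kappa$ such that the order can be chosen with $|W(z)|\le\kappa$ for all $z$. Put
\[
m(u)=|\{z:u\in W(z)\}|\qquad\text{and}\qquad f_n(M)=\frac1n\sum_{u:\,m(u)\le M}m(u)\le\kappa .
\]
Pass to a subsequence on which $f_n(M)$ has a limit $f(M)$ for every positive integer $M$, and let $f^*=\sup_M f(M)$. Choose $M_n\to\infty$ so slowly that $f_n(M_n)\to f^*$. The set $X=\{u:m(u)>M_n\}$ has size at most $\kappa n/M_n=o(n)$. By the separator theorem \cite{LT}, some set $Y$ of $O(n^{3/4})$ vertices leaves components of at most $\sqrt n$ vertices. Let $Z$ be a closed set of size $o(n)$ containing $X\cup Y$. Then (a) holds.

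For (b), fix $M$ with $f^*-f(M)<\gamma/2$. For large $n$, at most $\gamma n/2$ vertices $z$ have some $u\in W(z)\setminus X$ with $m(u)>M$. For any other $z$, the set $W(z)\setminus X$ meets $W(z')$ for at most $\kappa M$ vertices $z'$. So we can greedily choose at least $\gamma n/(2\kappa M)$ vertices of the given set for which the sets $W(z)\setminus X$ are disjoint. If two of their balls met, then a path of length at most $8000$ in $G-Z$ would join the centers, and its least vertex would lie in both sets.

Finally, suppose that $k$ vertices that are not clean have disjoint balls. Contracting the balls, we obtain a simple bipartite planar graph with $k+|Z|$ vertices and at least $3k$ edges. Hence $k\le2|Z|=o(n)$, and (c) follows from (b).
\end{proof}

The next lemma will be used to color $Z$. Colors are taken modulo $3$.

\begin{lemma}\label{lem:rotate}
There is a sequence of proper $3$-colorings of $G$, from some $\varphi$ to $\varphi+1$, in which consecutive colorings differ at exactly one vertex.
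\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Its dual multigraph is $8$-edge-connected. By a theorem of Li, Thomassen, Wu and Zhang \cite{LTWZ}, every $8$-edge-connected multigraph has a strongly connected orientation in which indegree and outdegree are congruent modulo $3$ at every vertex. By duality, $G$ has an acyclic orientation and a coloring $\varphi$ with $\varphi(y)=\varphi(x)+1$ for every arc $x\to y$. Add $1$ to the colors one vertex at a time, treating each vertex after all its out-neighbors. Along each arc the difference of colors is always $1$ or $2$.
\end{proof}

\section{Flexibility lemmas for equitable 3-coloring}

In this section $Z$ is a closed set in $G$. We first describe the surroundings of an attachment. A \emph{bare path} is a path in $G-Z$ on three vertices, all of degree $2$ in $G$, whose ends are attachments. An attachment is \emph{ordinary} if it is clean and lies on no bare path.

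\begin{lemma}\label{lem:local}
Suppose that $\delta(G)\ge2$, and let $a$ be an attachment. Then $a$ has a neighbor $x\notin Z$ for which one of the following holds.
\begin{enumerate}
\item No attachment other than $a$ is adjacent to $x$.
\item We have $d(a)=2$, the vertex $x$ is adjacent to exactly one other attachment $b$, and $x$ has a neighbor $y\notin Z$ that is neither an attachment nor adjacent to one.
\item We have $d(a)=d(x)=2$, and the other neighbor of $x$ is an attachment $b$.
\end{enumerate}
If $a$ is ordinary, then within distance $4$ of $a$ in $G-Z$ there is a vertex $t$ that is not an attachment and is adjacent to no attachment except possibly $a$.
\end{lemma}

\begin{proof}
Suppose that (1) fails for every neighbor of $a$ outside $Z$. Two such neighbors would give a path on five vertices with three attachments, contrary to Observation~\ref{obs}(b). So $d(a)=2$. By the same observation, the neighbor $x$ is adjacent to exactly one other attachment $b$, and a third neighbor of $x$ is adjacent to no attachment. Also $x$ has no neighbor in $Z$, by Observation~\ref{obs}(a). Thus (2) or (3) holds.

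For the last statement, take $t=x$ in case (1) and $t=y$ in case (2). In case (3) we have $d(b)\ge3$, so there is a path $axbx't$ in $G-Z$. By Observation~\ref{obs}(b), $t$ is not an attachment. An attachment adjacent to $t$ would differ from $a$ and $b$ by the girth, and would be within distance $5$ of both. These three attachments would have distinct roots, although $a$ is clean.
\end{proof}

We now choose the vertices whose neighborhoods will be made monochromatic. We call them \emph{links}, and we group them into \emph{cells}.

\begin{definition}
In the \emph{plain system} the links are the attachments, and each of them forms a cell by itself, called a \emph{single}.

If $\delta(G)\ge2$ and $v\in Z$, the \emph{system at $v$} is obtained from the plain system as follows. For each attachment $a$ with root $v$, fix a neighbor $x=x(a)$ as in Lemma~\ref{lem:local}.
\begin{itemize}
\item In case (1), $x$ becomes a link. The set $\{a,x\}$ becomes a cell, called a \emph{pair}, and $x$ is its \emph{mate}.
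\item In case (2), $y$ becomes a link. The set $\{a,x,b,y\}$ becomes a cell, called a \emph{fork}. Its links are $a$, $b$ and $y$.
\item In case (3), $a$ and $x$ are \emph{postponed}. They are not links and lie in no cell.
\end{itemize}
\end{definition}

By Observation~\ref{obs}(c), the vertices $x(a)$ are pairwise at distance at least $4$ in $G-Z$. Hence the cells are disjoint, and two links are adjacent only if they form a pair.

\begin{definition}\label{def:extra}
A \emph{system} is obtained from the plain system, or from the system at some vertex $v$, by adding a possibly empty set of \emph{extra links}. These are vertices of $G-Z$ that were not postponed and lay in no cell. Each extra link $t$ must be within distance $4$ in $G-Z$ of a clean vertex $z_t$, and the balls $B(z_t)$ must be pairwise disjoint. Moreover, $t$ must be of one of two kinds.
\begin{itemize}
\item[(i)] No link is adjacent to $t$. If we started from the system at $v$ and $v$ has a neighbor in $B(z_t)$, then no other vertex of $Z$ has one. The link $t$ is put in no cell.
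\item[(ii)] Exactly one link $b$ is adjacent to $t$, and $b$ was a single. Then $\{b,t\}$ becomes a pair with mate $t$.
\end{itemize}
A mate that is not an extra link is called \emph{old}.
\end{definition}

The following is our main lemma. For the plain system it needs no assumption on the minimum degree.

\begin{lemma}\label{lem:label}
Given a system, let $H$ be obtained from $G-Z$ by deleting the postponed vertices. There is a map $\lambda\colon V(H)\to\{1,2,3\}$ such that the ends of an edge of $H$ have the same label if and only if exactly one of them is a link.
\end{lemma}

\begin{proof}
Contract all edges of $H$ with exactly one link as an end, and keep all other edges, even if they become loops. We must show that the resulting multigraph is $3$-colorable. If not, it has a subgraph $F$ that is either a loop or a simple $4$-critical graph. Let $F$ have $n'$ vertices and $e'$ edges. We turn $F$ into a subgraph of $G$ that is too dense.

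For $C\in V(F)$, let $R_C$ be a minimal tree of contracted edges that contains all ends in $C$ of edges of $F$. Let $K_0\subseteq H$ consist of these trees and the edges of $F$. Then $K_0$ is connected and has minimum degree at least $2$. It is not bipartite, since otherwise moving the links to the opposite side would give a $2$-coloring of $F$. Let $K_0$ contain $\ell$ links and $m$ edges joining two links. Let $q$ of these links be extra, and let $q_1$ of those be of kind (i).

\smallskip
\emph{Step 1: a lower bound on the density.} For each $C$ we have
\begin{equation}\label{eq:tree}
\sum_{u\in V(R_C)}\bigl(d_{K_0}(u)-2\bigr)=d_F(C)-2,
\end{equation}
and all terms are nonnegative. Each edge of $R_C$ has exactly one link as an end. Thus $\sum_C e(R_C)$ is the sum of the degrees in $K_0$ of the links, minus $2m$. Writing $\mathcal L$ for the set of those $C$ for which $R_C$ contains a link, we get
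\begin{equation}\label{eq:K0}
s(K_0)=3e'-4n'-\sum_Ce(R_C)\ge3e'-4n'-\sum_{C\in\mathcal L}\bigl(d_F(C)-2\bigr)-2\ell+2m .
\end{equation}

We enlarge $K_0$ to a graph $K$ by treating each cell with a link in $K_0$ as follows.
\begin{itemize}
\item For a single, add the edge to its root. This increases $s$ by $3$.
\item For a pair whose attachment is not in $K_0$, add the path from the mate through the attachment to the root. This increases $s$ by $2$.
\item For a pair whose attachment is in $K_0$, add the edge to the root, which increases $s$ by $3$. If the mate is in $K_0$ and the edge of the pair is not, add this edge as well, for a further $3$.
\item For a fork $\{a,x,b,y\}$, add the tree $T$ formed by $xa,xb,xy$ and the edges from $a$ and $b$ to their roots. The increase is $s(T)-s(T\cap K_0)=-1-s(T\cap K_0)$. This is at least $3$, and at least $5$ if both $b$ and $y$ are in $K_0$. Note that $a\notin V(K_0)$, as $a$ has degree $1$ in $H$.
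\end{itemize}
Call these cells \emph{heavy}, except those in the second item, and let $h$ be the number of heavy cells. Since the cells are disjoint, we have $s(K)\ge s(K_0)+2(\ell-q_1)-2m+h$. If $F$ is a loop, then \eqref{eq:K0} gives
\begin{equation}\label{eq:loop}
s(K)\ge h-1-2q_1 .
\end{equation}

Suppose that $F$ is $4$-critical. It has minimum degree at least $3$, so the last sum in \eqref{eq:K0} is at most $2e'-3n'+|\mathcal L|$. A link of $K_0$ that is neither a mate nor an extra link lies in a heavy cell, and two such links from one cell lie in the same tree. So at most $\min\{h,n'\}+q$ trees contain a link that is not an old mate. Let $\alpha$ be the number of the remaining members of $\mathcal L$. Then
\begin{equation}\label{eq:crit}
s(K)\ge(e'-n'-\alpha)+\max\{h-n',0\}-q-2q_1 .
\end{equation}
Old mates are pairwise at distance at least $4$ in $H$. Hence each of these $\alpha$ trees consists of one old mate and some of its neighbors, and the corresponding vertices form an independent set in $F$. Deleting this set from $F$ leaves an odd cycle, so $3\alpha\le e'-3$. Kostochka and Yancey \cite{KY} proved that a $4$-critical graph has $e'\ge(5n'-2)/3$. Therefore
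\begin{equation}\label{eq:KY}
e'-n'-\alpha\ge\frac{e'}{15}+\frac35\ge1 .
\end{equation}

If $F$ is a loop, we use instead the inequality
\begin{equation}\label{eq:two}
h+q\ge2 .
\end{equation}
To see it, note that $K_0$ is an odd cycle, of length at least $9$. So the path $R_C$ contains at least four links, consecutive ones being at distance $2$. No two consecutive links are old mates, so at least two links are not old mates. Thus \eqref{eq:two} can fail only if these two are the links $b$ and $y$ of one fork and all other links are old mates. Then $b$ or $y$ is at distance $2$ from an old mate. This gives a closed walk of length $7$ through $v$, contrary to the girth.

\smallskip
\emph{Step 2: $K$ is small.} At most $2h+q$ links of $K_0$ are not old mates. Delete them from the trees $R_C$. By \eqref{eq:tree}, at most $2e'+2h+q$ components remain, and each contains at most one old mate. Hence $\ell\le2e'+4h+2q$. The trees have at most $2e'+2\ell$ edges in total, and at most $3\ell$ vertices outside $Z$ were added to $K_0$. As $n'\le e'$, we obtain
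\[
\nu(K)\le3e'+5\ell\le13e'+20h+10q\le33e'+20\max\{h-n',0\}+10q .
\]
By \eqref{eq:loop}--\eqref{eq:two}, in both cases the right side is at most $495(s(K)+3q)+10q$. Since $Z$ is closed, $s(K)\le\nu(K)/1000$, and so $\nu(K)\le3000q$. In particular $q\ge1$. If $q\ge2$, then the connected graph $K_0$ has more than $3000$ vertices in each of $q$ disjoint balls, which is impossible. So $K_0$ contains exactly one extra link $t$. It follows that $B(z_t)$ contains $K_0$ and every cell that meets $K_0$.

\smallskip
\emph{Step 3: the contradiction.} Let $j=|V(K)\cap Z|$. Since $z_t$ is clean, $j\le2$. By \eqref{eq:euler} we have $s(K)\le4j-9$, whereas \eqref{eq:loop}--\eqref{eq:two} give $s(K)\ge-2q_1\ge-2$. Therefore $j=2$, $s(K)\le-1$, and $t$ is of kind (i). By Definition~\ref{def:extra}, either we started from the plain system or $v$ has no neighbor in $B(z_t)$. In both cases all links of $K_0$ other than $t$ are singles.

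If $F$ is a loop, then $h\ge3$, and \eqref{eq:loop} gives $s(K)\ge0$, a contradiction. So $F$ is $4$-critical and $\alpha=0$. Now \eqref{eq:crit} gives $e'-n'\le2$, whence $F=K_4$. A triangle of $F$ avoiding the tree that contains $t$ gives a cycle of $K_0$ with $i$ links and length $3+2i$, for some $i$. By the girth, $i\ge3$. Add to this cycle the $i$ edges from its links to their roots. The resulting graph has $s=i-3\ge0$, is not bipartite, and has at most two vertices in $Z$. This contradicts \eqref{eq:euler}.
\end{proof}

We now turn the labeling into colorings. Let $\varphi$ be a proper $3$-coloring of $G[Z]$. An \emph{extension} of $\varphi$ is a proper $3$-coloring of $G$ that agrees with $\varphi$ on $Z$.

A system is \emph{suited} to a color $c$ if the root of the attachment of every pair has color $c$, and if, in case we started from the system at $v$, also $\varphi(v)=c$. If we started from the plain system, all attachments are \emph{counted}. If we started from the system at $v$, an attachment is \emph{counted} unless it has root $v$ or is adjacent to a postponed vertex. Let $a_c$ be the number of counted attachments whose root has color $c$. The \emph{gain} for $c$ of a system that is suited to $c$ and has $q$ extra links is
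\[
a_1+a_2+a_3-2a_c+q .
\]
The names of the colors in the next lemma can of course be permuted.

\begin{lemma}\label{lem:mean}
Suppose that a system with $q$ extra links is suited to color $1$. Then there is a random extension of $\varphi$ in which the numbers $m_c$ of vertices of color $c$ outside $Z$ satisfy
\[
3\,\E m_1-|V(G)\setminus Z|\ge a_2+a_3-a_1+q,\qquad |V(G)\setminus Z|-3\,\E m_3\ge a_3+q/2 .
\]
\end{lemma}

\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:label}, and apply a uniformly random permutation to its three values. Color each vertex of $H$ that is not a link with its label. Then color the links one at a time, attachments first. Give each link the least color that differs from its own label and from the colors of its colored neighbors. This is possible: its neighbors in $H$ that are not links have its label as their color, and it has at most one other colored neighbor, namely its root or the attachment of its pair.

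Finally, let $a$ and $x$ be postponed, and let $b$ be the other neighbor of $x$. If $b$ has color $1$, color $a$ with $2$ and $x$ with $3$. Otherwise color $x$ with $1$ and $a$ with the color not used on $x$ and $b$. This is proper because $\varphi(v)=1$, and $a,x,b$ receive three different colors.

Define the \emph{score} of a set $U$ to be $(3\,\E|U_1|-|U|,\ |U|-3\,\E|U_3|)$, where $U_c$ is the set of vertices of color $c$ in $U$. A vertex of $H$ that is not a link has score $(0,0)$. A link that is not in a pair has score $(1,1)$ if it is not an attachment. If it is an attachment, it has score $(-1,0)$, $(1,0)$ or $(1,1)$ according as its root has color $1$, $2$ or $3$. For a pair, with the attachment listed first, the six equally likely outcomes are
\[
\begin{array}{c|cccccc}
\text{labels}&1,2&1,3&2,3&3,2&2,1&3,1\\ \hline
\text{colors}&2,1&2,1&3,1&2,1&3,2&2,3
\end{array}
\]
So a pair has score $(0,\frac12)$, and its mate has score $(1,\frac12)$.

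It remains to add up. A triple $a,x,b$ as above has score $(0,0)$. Every other attachment that is not counted has root $v$ and lies in a pair or a fork. Together with its mate, or with the link $y$ of its fork, it has score at least $(0,0)$ in each coordinate. The counted attachments contribute $(a_2+a_3-a_1,a_3)$, and each extra link contributes at least $(1,\frac12)$.
\end{proof}

\section{Equitable 3-coloring}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:eight}.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Suppose that there is a sequence of counterexamples $G$ whose orders $n$ tend to infinity. Pass to a subsequence and choose $Z$ as in Lemma~\ref{lem:Z}. We call a nonnegative quantity, or a set of that size, \emph{small} if it is $o(n)$, and \emph{large} if it is at least $\gamma n$ for some fixed $\gamma>0$. Passing to further subsequences, we may assume that each of the finitely many quantities considered below is small or large.

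Only a small number of attachments are not ordinary. Indeed, at most $2|Z|$ bare paths have an end whose root has degree $2$. Every other bare path is the interior of a $3$-thread with endvertices in $Z$. By hypothesis these threads define a simple planar graph on $Z$, so there are at most $3|Z|$ of them. Now apply Lemma~\ref{lem:Z}(c).

For $v\in Z$, let $w(v)$ be the number of attachments with root $v$, and let $D=\sum_{v\in Z}w(v)$. Given a proper $3$-coloring $\varphi$ of $G[Z]$, let $D_c$ be the number of attachments whose root has color $c$. Call $c$ \emph{favorable} for $\varphi$ if some system suited to $c$ has large gain for $c$.

\begin{claim}\label{cl:plain}
Let $\varphi$ be a proper $3$-coloring of $G[Z]$, and let $c$ be a color.\\
(a) If $D$ is small or $D_c$ is large, then a large number of extra links can be added to the plain system so that the result is suited to $c$.\\
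(b) If $D_c\le D/2+o(n)$, then $c$ is favorable.
\end{claim}

\begin{proof}
(a) If $D$ is small, take a large set of clean vertices with disjoint balls, and discard those whose balls contain an attachment. The others are extra links of kind (i). If $D_c$ is large, take a large set of ordinary attachments with disjoint balls and with roots of color $c$. For each of them, the vertex $t$ of Lemma~\ref{lem:local} is an extra link of kind (i) or (ii).

(b) With $q$ extra links added to the plain system, the gain is $D-2D_c+q$. If (a) applies, we can make $q$ large. Otherwise $D-2D_c$ is large.
\end{proof}

\begin{claim}\label{cl:phi}
For some proper $3$-coloring $\varphi$ of $G[Z]$, all three colors are favorable.
\end{claim}

\begin{proof}
By Claim~\ref{cl:plain}(b), we may assume that $D$ is large. Let $w^*=\max_{v\in Z}w(v)$. Either $D-2w^*$ is large, or $w^*\ge D/2-o(n)$.

\smallskip
\emph{Case 1: $D-2w^*$ is large.} Apply Lemma~\ref{lem:rotate} to $G[Z]$. If some coloring in the sequence has $D_c\le D/2$ for all $c$, we are done. Otherwise each coloring has exactly one color with $D_c>D/2$, and this color is different for the first and the last coloring. Consider a step at which it changes. After renaming the colors, we have colorings $\varphi_1$ and $\varphi_2$ that differ only at a vertex $v$, such that $\varphi_j(v)=j$ and $D_j>D/2$ under $\varphi_j$. By Claim~\ref{cl:plain}(b), it suffices to show that $j$ is favorable for $\varphi_j$ for some $j\in\{1,2\}$.

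Consider the system at $v$. Let $S$ be the set of ordinary attachments that are at distance at least $3$ in $G-Z$ from $\{a,x(a)\}$, for every attachment $a$ with root $v$. For each such $a$, at most one clean attachment with root other than $v$ is within distance $2$ of $\{a,x(a)\}$. Indeed, two of them would have distinct roots by Observation~\ref{obs}(c), and these roots and $v$ would have neighbors in one ball. Hence $|S|\ge D-2w(v)-o(n)$, and $S$ has a large subset $Q$ with disjoint balls. All members of $S$ are counted singles.

For each $b\in Q$ we find an extra link $t$ with $z_t=b$, which is either of kind (i) or the mate of $b$. If $v$ has no neighbor in $B(b)$, then Lemma~\ref{lem:local} provides it. Otherwise every attachment in $B(b)$ has the same root as $b$ or has root $v$. Let $t$ be any neighbor of $b$ outside $Z$. By the girth and the definition of $S$, the vertex $t$ is adjacent to no other attachment, and it is neither equal nor adjacent to any $x(a)$. Nor is it adjacent to the link $y$ of a fork $\{a,x(a),b',y\}$, for then $b$ and $b'$ would be distinct attachments with the same root at distance at most $4$. So $t$ is of kind (ii).

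For $j\in\{1,2\}$, add to the system at $v$ the extra links of those $b\in Q$ whose root has color $j$. The result is suited to $j$ under $\varphi_j$. A counted attachment contributes $2$ to the sum of the two gains if its root has color $3$, and $0$ otherwise. Each extra link contributes $1$. So the sum is at least $|Q|$, and one of the two gains is large.

\smallskip
\emph{Case 2: $w^*\ge D/2-o(n)$.} Choose $v$ with $w(v)=w^*$. Apply Lemma~\ref{lem:label} to the graph $G[Z]$, its closed set $\{v\}$ and the plain system, to obtain a labeling $\lambda$. For $j\in\{1,2,3\}$ define a proper coloring $\varphi_j$ of $G[Z]$ as follows. Give $v$ color $j$, give each neighbor $u$ of $v$ a color outside $\{j,\lambda(u)\}$, and give every other vertex its label. Again it suffices to show that $j$ is favorable for $\varphi_j$ for some $j$.

Consider the system at $v$ in $G$. Each $u\in Z\setminus\{v\}$ satisfies $\varphi_j(u)=j$ for at most one $j$. So each counted attachment contributes at least $1$ to the sum of the three gains, and we are done if the number of counted attachments is large. Assume that it is small. It is then enough to add a large number of extra links so that the system is suited to $j$ under $\varphi_j$, for some $j$.

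Let $S$ be the set of attachments that have root other than $v$ and are not counted. Suppose first that $S$ is large, and take a large set $Q$ of ordinary members of $S$ with disjoint balls. Each $b\in Q$ is a single and ends a path $vaxb$ in which $a$ and $x$ are postponed. As $axb$ is not a bare path, $b$ has a neighbor $t\ne x$ outside $Z$. By the girth, $t$ is at distance $4$ from $v$ in $G$. It is not an attachment, so it lies in no cell, is not postponed, and is not adjacent to an old mate. By Observation~\ref{obs}(b), it is adjacent to no attachment other than $b$. It is not adjacent to the link $y$ of a fork either, since $a,x,b,t$ and the fork would form a tree with eight vertices and four attachments. So $t$ is of kind (ii). The root of $b$ is also at distance $4$ from $v$, so it has the same color in $\varphi_1$, $\varphi_2$ and $\varphi_3$. We let $j$ be the color that occurs in this way for the most members of $Q$, and use their extra links.

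Suppose now that $S$ is small. Then all but a small number of attachments have root $v$. So there is a large set of clean attachments $a$ whose balls are disjoint and contain only attachments with root $v$. For each of them, Observation~\ref{obs} and $\delta(G)\ge2$ give a path $axyt$ in $G-Z$. The vertex $t$ is at distance $4$ from $v$ in $G$. No fork lies in $B(a)$, so any link equal or adjacent to $t$ would be within distance $2$ of $v$. Hence $t$ is an extra link of kind (i), and any $j$ will do.
\end{proof}

Fix $\varphi$ as in Claim~\ref{cl:phi}. To an extension of $\varphi$ with class sizes $n_1,n_2,n_3$ we assign the vector $\xi$ with $\xi_c=n_c/n-1/3$. It has length at most $1$ and lies in the plane $\xi_1+\xi_2+\xi_3=0$. Let $P$ be the convex hull of these vectors.

\begin{claim}\label{cl:disc}
There is a fixed $\rho\in(0,1)$ such that, for all sufficiently large $n$, the polygon $P$ contains the disc of radius $\rho$ about the origin.
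\end{claim}

\begin{proof}
We first show that there is a fixed $\beta\in(0,1)$ such that, however the colors are named, $P$ contains points $\xi$ and $\xi'$ with
\[
\xi_1\ge\beta,\qquad \xi_3\le o(1),\qquad \xi'_3\le-\beta .
\]
Since color $1$ is favorable and $Z$ is small, Lemma~\ref{lem:mean} gives $\xi$. If $D_3$ is large, the same lemma applied to the plain system gives $\xi'$. Otherwise Claim~\ref{cl:plain}(a) applies to color $1$ or color $2$, and Lemma~\ref{lem:mean}, with that color in the role of color $1$, gives $\xi'$.

Let $\omega$ be a unit vector in the plane, and name the colors so that $\omega_1\ge\omega_2\ge\omega_3$. Then $\omega_1-\omega_3\ge1$, and for all $\zeta\in P$ we have
\[
\omega\cdot\zeta=(\omega_1-\omega_2)\zeta_1-(\omega_2-\omega_3)\zeta_3 .
\]
If $\omega_1-\omega_2\ge\beta/4$, then $\omega\cdot\xi\ge\beta^2/4-o(1)$. Otherwise $\omega\cdot\xi'\ge3\beta/4-\beta/4$. Since $P$ is convex, we can take $\rho=\beta^2/5$.
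\end{proof}

It remains to make the class sizes exact. Claim~\ref{cl:plain}(a) applies to at least one color, say to color $1$. Fix the system that it provides. A \emph{switch} is an extra link of kind (i) or a pair of this system. The number of switches is large, and different switches are disjoint and nonadjacent. For distinct colors $c$ and $c'$, a switch \emph{permits} $(c,c')$ in an extension if recoloring only this switch can give an extension with one vertex fewer of color $c$ and one more of color $c'$.

\begin{claim}\label{cl:round}
Some extension of $\varphi$ has all class sizes $n/3+o(n)$ and has, for all $c\ne c'$, a large number of switches permitting $(c,c')$.
\end{claim}

\begin{proof}
Take the random extension in the proof of Lemma~\ref{lem:mean}. Recolor each switch uniformly at random, subject to the coloring being proper and each link avoiding its label. Call the result $\psi$. A switch of kind (i) permits $(c,c')$ in $\psi$ if its label is the third color and its color is $c$. This has probability $1/6$. A pair has labels $1,2$ with probability $1/6$. In that event its possible colorings are $(2,1)$, $(3,1)$ and $(2,3)$, and the one that avoids $c'$ permits $(c,c')$. So each switch permits $(c,c')$ with probability at least $1/18$.

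Let $\varepsilon=\rho/2$, and let $\zeta$ be the mean vector of $\psi$. By Claim~\ref{cl:disc}, some random extension $\psi'$ has mean vector $-\varepsilon\zeta/(1-\varepsilon)$. Color each component of $G-Z$ independently of the others, using a sample of $\psi$ with probability $\varepsilon$ and a sample of $\psi'$ otherwise. This gives an extension of $\varphi$. Each of its classes has expected size $n/3$, and for all $c\ne c'$ the expected number of switches permitting $(c,c')$ is large.

Up to an additive constant, each of these nine random variables is a sum of independent terms, one for each component, lying between $0$ and the order of that component. By Lemma~\ref{lem:Z}(a), its variance is $o(n^2)$. By Chebyshev's inequality, there is an outcome in which all nine are within $o(n)$ of their means.
\end{proof}

Start with the extension given by Claim~\ref{cl:round}. As long as it is not equitable, use a switch not used before to move one unit from a largest class to a smallest class. Recoloring one switch does not affect what the others permit. Only $o(n)$ steps are needed, so for sufficiently large $n$ we do not run out of switches. Thus $G$ is equitably $3$-colorable, a contradiction. \qed

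\medskip\noindent\textbf{Proof of Theorem~\ref{thm:eight}.}
As long as two $3$-threads have the same endvertices, delete the interior of one of them. The minimum degree stays at least $2$. Let $G'$ be the final graph.

Any proper $3$-coloring extends over a deleted interior $x_1x_2x_3$ using each color once. Indeed, color $x_1$ differently from its colored neighbor, color $x_3$ differently from $x_1$ and from its own colored neighbor, and give $x_2$ the remaining color. So every proper $3$-coloring of $G'$ extends to $G$ without changing the differences between the class sizes. If $G'$ has at least $n_0$ vertices, then it is equitably $3$-colorable by Theorem~\ref{thm:main}, and so is $G$. Otherwise the class sizes in any proper $3$-coloring of $G'$ differ by at most $n_0$. Both (a) and (b) follow. \qed

\end{document}
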